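\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\w}{\omega}
\newcommand{\con}{\Delta^{(2)}}
\newcommand{\andd}{\quad\mbox{and}\quad}

\title{\sc A short proof of the interpolatory pointwise estimates
for convex polynomial approximation\thanks{{\it AMS classification:}
41A29, 41A10, 41A25. {\it Keywords and phrases:} convex approximation,
interpolatory estimates, polynomial partition of unity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopotun, Leviatan, Petrova and Shevchuk proved that, for all large $n$, a
convex function $f\in C^r[-1,1]$, $r\ge1$, can be approximated by a convex
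polynomial of degree $\le n$ with error at most
\[
 c(r)\,(\varphi(x)/n)^r\,\w_2\bigl(f^{(r)},\varphi(x)/n\bigr),
 \qquad \varphi(x):=\sqrt{1-x^2},
\]
and with still smaller error near $\pm1$. We give a short proof of their
theorem in full. The measure $f''$ is split by a nonnegative polynomial
partition of unity, and each piece is replaced, independently of the others,
by a nonnegative polynomial. The proof covers all $r\ge1$ at once and uses
neither splines nor any earlier result on shape preserving approximation.
\end{abstract}

\section{Introduction and main results}

We first fix the notation. Let $C^r:=C^r[-1,1]$, let $\|\cdot\|$ be the
supremum norm on $[-1,1]$, and let $\w_k(f,t)$ be the usual $k$th modulus of
smoothness on this interval. We write $\Pi_n$ for the algebraic polynomials of
degree at most $n$ and $\con$ for the continuous convex functions on $[-1,1]$,
and we put
\[
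 \varphi(x):=\sqrt{1-x^2}\andd \rho_n(x):=\varphi(x)/n+1/n^2 .
\]

By the theorem of Timan, Dzyadyk, Freud and Brudnyi, every $f\in C^r$ admits
polynomials $P_n\in\Pi_n$, $n\ge k+r-1$, with
\begin{equation}\label{classical}
 |f(x)-P_n(x)|\le c(k,r)\,\rho_n^r(x)\,\w_k\bigl(f^{(r)},\rho_n(x)\bigr),
 \quad x\in[-1,1].
\end{equation}
For convex $f$ one can take $P_n$ convex if $r\ge2$ (Manya and Shevchuk) or
if $k+r\le3$ (Kopotun \cite{K}); see the survey \cite{survey}.

An estimate is called \emph{interpolatory} if its right-hand side vanishes at
$\pm1$. DeVore and Yu \cite{DY} obtained the interpolatory bound
$c\,\w_2(f,\varphi(x)/n)$ for monotone approximation, and Leviatan \cite{L}
and Yu \cite{Yu} obtained it for convex approximation. For smoother functions
the monotone case was settled by Kopotun, Leviatan and Shevchuk \cite{mon}.
The convex case is the following theorem of Kopotun, Leviatan, Petrova and
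Shevchuk, and our purpose is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{KLPS}}]\label{main}
Let $r\in\N$ and $f\in C^r\cap\con$. There is $\NN=\NN(f,r)$ such that, for
each $n\ge\NN$, some $P_n\in\Pi_n\cap\con$ satisfies
\begin{equation}\label{main1}
 |f(x)-P_n(x)|\le c(r)\,(\varphi(x)/n)^r\,
 \w_2\bigl(f^{(r)},\varphi(x)/n\bigr),\quad x\in[-1,1],
\end{equation}
and, for $1-n^{-2}\le|x|\le1$, also
\begin{align}
 |f(x)-P_n(x)|&\le c(r)\,\varphi^{2r}(x)\,
 \w_2\bigl(f^{(r)},\varphi(x)/n\bigr),\label{main2}\\
 |f(x)-P_n(x)|&\le c(r)\,\varphi^{2r}(x)\,
 \w_1\bigl(f^{(r)},\varphi^2(x)\bigr).\label{main3}
\end{align}
\end{theorem}

\begin{remark}
The dependence of $\NN$ on $f$ cannot be removed; see
\cite[Theorem 2.3]{spline}.
\end{remark}

We construct the polynomials in the following form.

\begin{theorem}\label{hermite}
Let $r\in\N$ and $f\in C^r\cap\con$. There is $\NN=\NN(f,r)$ such that, for
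each $n\ge\NN$, some $P_n\in\Pi_n\cap\con$ satisfies \eqref{classical} with
$k=2$ and
\begin{equation}\label{data}
 P_n^{(\nu)}(\pm1)=f^{(\nu)}(\pm1),\quad 0\le\nu\le r.
\end{equation}
\end{theorem}

That \eqref{classical} and \eqref{data} force the interpolatory estimates was
shown by Kopotun, Leviatan and Shevchuk \cite{herm}. We include a short proof
of this step in Section~\ref{sec-main}.

The proof in \cite{KLPS} starts from the convex spline of \cite{spline} and
smooths it. It then groups the intervals of the partition into several kinds
of blocks, decomposes the spline accordingly, approximates the parts, and
restores convexity with two families of correcting polynomials. The case $r=1$
requires a different construction, adapted from \cite{K}.

Here we write $f''=\sum_jp_jf''$, where the $p_j$ are nonnegative, well
localized polynomials with sum $1$. Each piece is close to $p_ju_j$, where
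$u_j\ge0$ is a polynomial of bounded degree. If $u_j$ is large, we multiply
$p_ju_j$ by a factor close to $1$ so as to reproduce the mass and the
barycenter of the piece. If $u_j$ is small, we put the whole mass of the piece
into one bump at its barycenter. Either way the result is nonnegative, so
convexity never has to be restored and the pieces do not interact. A bump
cannot be placed too close to $\pm1$, and one last factor removes the resulting
defect.

Several ingredients have earlier sources. Treating small and large derivatives
differently goes back to DeVore \cite{D}. Replacing point masses by polynomial
bumps is the method of \cite{DY,L,Yu}. Mixing two neighbouring bumps to obtain
a given barycenter, and using the first nonvanishing derivative of $f''$ at an
endpoint, both occur in \cite[Sections 3 and 9]{KLPS}. A telescoping
polynomial partition of unity is used in \cite[Section 7]{mon}. Ours has to be
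nonnegative, and we obtain it from Fej\'er's kernel by the familiar device of
composing with an incomplete beta function.

\section{Notation and inequalities for the Chebyshev knots}

We use the following textbook facts (see \cite[Chapters 2, 4 and 6]{DL}), in
which $g\in C[-1,1]$.
\begin{itemize}
\item[(A)] $\w_k(g,st)\le(2s)^k\w_k(g,t)$ for $s\ge1$, and
 $\w_2(g,t)\le2\w_1(g,t)$. If $g\notin\Pi_1$, then $\w_2(g,t)>0$ for $t>0$.
\item[(B)] The inequalities of Markov and Bernstein: $\|P'\|\le n^2\|P\|$ and
 $\|\varphi P'\|\le n\|P\|$ for $P\in\Pi_n$.
\item[(C)] For $0<\delta\le1$ there is a function $g_\delta$ with Lipschitz
 derivative such that
 $\|g-g_\delta\|+\delta^2\|g_\delta''\|_{L_\infty}\le c\,\w_2(g,\delta)$,
 where $c$ is an absolute constant.
\end{itemize}

From now on $r\in\N$ and $f\in C^r\cap\con$ are fixed, and $n\ge3$. Positive
constants $c$ and $C_i$ depend only on $r$; the former may change at each
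occurrence. Integrals without limits are over $[-1,1]$, and ``nonnegative''
means nonnegative on $[-1,1]$. If $f\in\Pi_{r+1}$, both theorems hold with
$P_n=f$, so we assume that $f\notin\Pi_{r+1}$. Put
\[
 \phi(t):=t^r\w_2(f^{(r)},t),\qquad \beta:=r+5,\qquad m:=\beta+2r+3 .
\]
By (A), $\phi$ is positive and nondecreasing on $(0,\infty)$, and
$\phi(st)\le4s^{r+2}\phi(t)$ for $s\ge1$. Let $d\mu:=df'$. Since $f'$ is
continuous, nondecreasing and not constant, $\mu$ is a nonzero positive
measure without atoms.

For $0\le j\le n$ and $x=\cos\theta$, $0\le\theta\le\pi$, let
\begin{gather*}
 \theta_j:=j\pi/n,\qquad x_j:=\cos\theta_j,\qquad h_j:=\rho_n(x_j),\qquad
 w_j:=\phi(h_j)/h_j^2,\\
 d_j(x):=1+n|\theta-\theta_j|,\qquad D_j(x):=1+|x-x_j|/h_j .
\end{gather*}
Note that $\int D_j^{-2}\,dx\le2h_j$. The next lemma is standard.

\begin{lemma}
For $x\in[-1,1]$ and $0\le j\le n$,
\begin{equation}\label{geom}
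 h_j/d_j(x)\le\rho_n(x)\le h_jd_j(x)\andd c\,d_j(x)\le D_j(x)\le d_j^2(x).
\end{equation}
Moreover,
\begin{equation}\label{sum}
 \sum_{j=0}^n\phi(h_j)D_j^{1-\beta}(x)\le c\,\phi(\rho_n(x)).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\rho_n(x)-h_j|\le n^{-2}(d_j-1)$ and
$n^{-2}\le\min\{\rho_n(x),h_j\}$, which gives the first pair of inequalities.
Hence $\varphi\le nh_jd_j(x)$ between $x$ and $x_j$. Therefore
$|x-x_j|\le h_jd_j(d_j-1)$, and so $D_j\le d_j^2$. Next,
\[
 |x-x_j|=2\sin\frac{\theta+\theta_j}2\,\sin\frac{|\theta-\theta_j|}2,\qquad
 \sin\frac{\theta+\theta_j}2\ge
 \max\Bigl\{\frac{\sin\theta_j}2,\ \sin\frac{|\theta-\theta_j|}2\Bigr\}.
\]
Thus $|x-x_j|\ge c(d_j-1)h_j$ whenever $d_j\ge2$, and $D_j\ge c\,d_j$ follows.
Finally, \eqref{geom} gives $\phi(h_j)\le cD_j^{r+2}(x)\phi(\rho_n(x))$ and
$\sum_jD_j^{-2}\le c\sum_jd_j^{-2}\le c$, which proves \eqref{sum}.
\end{proof}

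\section{Auxiliary results on a nonnegative partition of unity}

\begin{lemma}\label{partition}
There are nonnegative $p_0,\dots,p_n\in\Pi_{cn}$ with $\sum_jp_j\equiv1$ such
that, for each $j$,
\begin{itemize}
\item[\rm(a)] $p_j+h_j|p_j'|\le cD_j^{-m}$ on $[-1,1]$;
\item[\rm(b)] $p_j(x_i)=\delta_{ij}$, and $p_j'$ is divisible by $(1-x^2)^r$;
\item[\rm(c)] there is an interval $J_j\subset[-1,1]$ of length at least
 $ch_j$ on which $1/4\le p_j\le3/4$ and $D_j\le(1+\pi)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider Fej\'er's kernel
\[
 F(\theta):=\Bigl(\frac{\sin n\theta}{2n\sin(\theta/2)}\Bigr)^2
 =\frac1{2n}\sum_{|k|<2n}\Bigl(1-\frac{|k|}{2n}\Bigr)\cos k\theta .
\]
Its $2n$ translates by multiples of $\pi/n$ sum to $1$. Put
$H_i(\cos\theta):=F(\theta-\theta_i)+F(\theta+\theta_i)$ for $0<i<n$, and
$H_i(\cos\theta):=F(\theta-\theta_i)$ for $i=0,n$. Then $H_i\in\Pi_{2n}$ and
\[
 \sum_{i=0}^nH_i\equiv1,\qquad H_i(x_l)=\delta_{il},\qquad
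 0\le H_i\le c\,d_i^{-2}.
\]
Let $\tau_{-1}:=0$ and $\tau_j:=H_0+\dots+H_j$, and define
\[
 p_j:=B(\tau_j)-B(\tau_{j-1}),\quad\mbox{where}\quad
 B(t):=\frac{\int_0^t(s(1-s))^{2m+1}\,ds}{\int_0^1(s(1-s))^{2m+1}\,ds}.
\]
Since $B$ increases from $0$ to $1$ on $[0,1]$, the $p_j$ are nonnegative and
sum to $1$. Since $\tau_j(x_i)$ equals $1$ for $i\le j$ and $0$ for $i>j$, and
$B'$ has zeros of order $2m+1$ at $0$ and $1$, we obtain (b).

If $x\le x_j$, then $\tau_j\le c\sum_{i\le j}d_i^{-2}\le c/d_j$. If $x\ge x_j$,
then $1-\tau_{j-1}\le c\sum_{i\ge j}d_i^{-2}\le c/d_j$. In both cases
$0\le B'\le c\,d_j^{-2m-1}(x)$ on $[\tau_{j-1}(x),\tau_j(x)]$. By (B) and
\eqref{geom}, $|\tau_i'|\le c/\rho_n\le c\,d_j/h_j$ for all $i$. Hence
$p_j+h_j|p_j'|\le c\,d_j^{-2m}\le cD_j^{-m}$, which is (a).

Between $x_j$ and an adjacent knot, $p_j$ passes from $1$ to $0$, while
$|p_j'|\le c/h_j$ and $D_j\le d_j^2\le(1+\pi)^2$. This gives (c).
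\end{proof}

The same polynomials provide bumps with prescribed barycenters.

\begin{lemma}\label{bump}
For each $z\in[-1,1]$ there is a nonnegative $K_z\in\Pi_{cn}$, divisible by
$(1-x^2)^r$, such that
\begin{equation}\label{bumpest}
 \int K_z\,dx=1\andd \int D_j^\beta K_z\,dx\le cD_j^\beta(z),\quad 0\le j\le n.
\end{equation}
Its barycenter $z^*:=\int xK_z\,dx$ equals $z$, unless both $z$ and $z^*$ lie
within $cn^{-2}$ of the same endpoint of $[-1,1]$.
\end{lemma}

\begin{proof}
For $0<i<n$ put $q_i:=p_i/\int p_i\,dx$ and $y_i:=\int xq_i\,dx$. By
Lemma~\ref{partition}, $q_i$ is divisible by $(1-x^2)^r$ and
$q_i\le ch_i^{-1}D_i^{-m}$. In particular, $|y_i-x_i|\le ch_i$.

If $y_{n-1}\le z\le y_1$, then $y_{i+1}\le z\le y_i$ for some $i$, and we let
$K_z$ be a convex combination of $q_i$ and $q_{i+1}$ with barycenter $z$.
Otherwise $z>y_1$ or $z<y_{n-1}$, and we take $K_z:=q_1$ or $K_z:=q_{n-1}$,
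respectively. The last assertion holds because $1-y_1\le cn^{-2}$ and
$1+y_{n-1}\le cn^{-2}$.

By \eqref{geom}, $h_{i\pm1}+|x_{i\pm1}-x_i|\le ch_i$. So, for each $q_i$ used
in $K_z$, we have $D_i(z)\le c$, and hence
$h_i\le c\rho_n(z)\le ch_jD_j(z)$. Therefore
\[
 D_j(x)\le D_j(z)+|x-z|/h_j\le D_j(z)+cD_i(x)h_i/h_j\le cD_j(z)D_i(x).
\]
Since $\int D_i^\beta q_i\,dx\le c$, this proves \eqref{bumpest}.
\end{proof}

\section{Auxiliary results on local approximation}

Let $x_j':=x_j-h_j$ if $x_j\ge0$, and $x_j':=x_j+h_j$ otherwise, so that
$x_j'\in[-1,1]$. We use the local variable
\[
 \xi=\xi_j(x):=(x-x_j)/(x_j'-x_j).
\]
Thus $D_j=1+|\xi|$, and $\xi\ge0$ on $[-1,1]$ if $j=0$ or $j=n$. For a
polynomial $u$, let $[u]_j$ be the sum of the absolute values of its
coefficients in powers of $\xi$. Then $|u|\le[u]_jD_j^k$ for $u\in\Pi_k$.

Let $\ell_j\in\Pi_1$ interpolate $f^{(r)}$ at $x_j$ and $x_j'$, and define
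$L_j\in\Pi_{r+1}$ by
\[
 L_j^{(r)}=\ell_j\andd L_j^{(\nu)}(x_j)=f^{(\nu)}(x_j),\quad 0\le\nu\le r.
\]

\begin{lemma}
For $0\le j\le n$ and $0\le\nu\le r$,
\begin{equation}\label{local}
 |f^{(\nu)}-L_j^{(\nu)}|\le c\,h_j^{-\nu}\phi(h_j)D_j^{r+2-\nu}
 \quad\mbox{on }[-1,1].
\end{equation}
Moreover, with
$\Omega(t):=\min\{\w_2(f^{(r)},\sqrt t/n),\ \w_1(f^{(r)},t)\}$,
\begin{equation}\label{localend}
 |f(1-t)-L_0(1-t)|\le c\,t^r\,\Omega(t),\quad 0<t\le n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=f^{(r)}$. Interpolating $g-g_\delta$ and $g_\delta$ separately, we get
from (C)
\[
 |g-\ell_j|\le c\,\w_2(g,\delta)
 \bigl(1+|\xi|+h_j^2\delta^{-2}|\xi(1-\xi)|\bigr).
\]
The choice $\delta=h_j$ gives \eqref{local} for $\nu=r$, and integration from
$x_j$ gives it for $\nu<r$.

Now let $j=0$ and $x=1-t$, so that $\xi=n^2t\le1$. The choice
$\delta=\sqrt t/n$ gives $|g(x)-\ell_0(x)|\le c\,\w_2(g,\sqrt t/n)$. Also, by (A),
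\[
 |g(x)-\ell_0(x)|\le\w_1(g,t)+\xi\,\w_1(g,n^{-2})\le3\,\w_1(g,t).
\]
As $\Omega$ is nondecreasing, $r$ integrations yield \eqref{localend}.
\end{proof}

We now replace $L_j''$ by a nonnegative polynomial. Since $f''$ is only a
measure when $r=1$, we estimate errors by integrating against test functions.
Let
\[
 \G_j:=\bigl\{G\mbox{ Lipschitz on }[-1,1]\;:\;
 |G|+h_j|G'|\le D_j^\beta\mbox{ a.e.}\bigr\}.
\]
We call an endpoint \emph{flat} if $f'',\dots,f^{(r)}$ all vanish there. For
$r=1$ both endpoints are flat.

\begin{lemma}\label{model}
If $n$ is sufficiently large, depending on $f$ and $r$, then there are
nonnegative $u_0,\dots,u_n\in\Pi_{2r}$ such that
\begin{equation}\label{weak}
 \Bigl|\int Gp_j\,(d\mu-u_j\,dx)\Bigr|\le c\,h_jw_j,\quad G\in\G_j,
\end{equation}
and, for $j=0$ and $j=n$,
\begin{gather}
 u_j^{(\nu)}(x_j)=f^{(\nu+2)}(x_j),\quad 0\le\nu\le r-2,\label{udata}\\
 [u_j]_j/w_j\to\infty\ \mbox{ as }n\to\infty,
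 \quad\mbox{if the endpoint $x_j$ is not flat.}\label{ularge}
\end{gather}
\end{lemma}

\begin{proof}
There is a constant $C_1$ such that
\begin{equation}\label{lower}
 L_j''\ge-C_1w_j\max\{1,\xi^{2r}\}\quad\mbox{on }[-1,1].
\end{equation}
For $r\ge2$ this follows from $f''\ge0$ and \eqref{local}. For $r=1$, $L_j''$
is the slope of a chord of $f'$ and so is nonnegative. Define
\[
 u_j:=L_j''+C_1w_j\cdot
 \begin{cases}1+\xi^{2r},&0<j<n,\\ \xi^{r-1}+\xi^{2r},&j=0,n.\end{cases}
\]
Then \eqref{udata} holds. By \eqref{lower}, $u_j\ge0$ except possibly when
$j\in\{0,n\}$ and $0\le\xi\le1$. Let $j=0$ and $x=1-t$ with $0\le t\le n^{-2}$;
the case $j=n$ is symmetric. We have
\[
 L_0''(x)=\sum_{\nu=0}^{r-2}\frac{f^{(\nu+2)}(1)}{\nu!}(-t)^\nu
 +\frac{\ell_0'}{(r-1)!}(-t)^{r-1},\qquad
 |\ell_0'|\,t\le\w_1(f^{(r)},n^{-2}).
\]
If $1$ is flat, then $L_0''(x)=L_0''(x_0')\,\xi^{r-1}\ge-C_1w_0\xi^{r-1}$, and
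so $u_0(x)\ge0$. If it is not, let $\gamma t^i$, $i\le r-2$, be the first
nonzero term of the sum. Here $\gamma>0$, because $f''\ge0$. For large $n$ we
therefore have $u_0(x)\ge L_0''(x)\ge\gamma t^i/2$ for all $0\le t\le n^{-2}$.
This also gives \eqref{ularge}, since
\[
 \frac{[u_0]_0}{w_0}\ge\frac{u_0(x_0')}{w_0}\ge\frac{\gamma h_0^{r-2}}{2w_0}
 =\frac{\gamma}{2\,\w_2(f^{(r)},n^{-2})}.
\]

It remains to prove \eqref{weak}. We have $d\mu-u_j\,dx=dv$, where
\[
 v(x):=f'(x)-L_j'(x)-\int_{x_j}^x(u_j-L_j'')(y)\,dy ,
\]
and $|v|\le c\,h_jw_jD_j^{2r+1}$ by \eqref{local}. By
Lemma~\ref{partition}(a),
\[
 |Gp_j|+h_j|(Gp_j)'|\le cD_j^{\beta-m}=cD_j^{-2r-3}.
\]
Integration by parts now gives
$\bigl|\int Gp_j\,dv\bigr|\le c\,h_jw_j+c\,w_j\int D_j^{-2}\,dx\le c\,h_jw_j$.
\end{proof}

\section{Nonnegative polynomial approximation of the pieces of $f''$}

The following lemma is the main step.

\begin{lemma}\label{piece}
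If $n$ is sufficiently large, depending on $f$ and $r$, then for each
$0\le j\le n$ there is a nonnegative $Q_j\in\Pi_{cn}$ such that
\begin{equation}\label{Qdata}
 Q_j^{(\nu)}(\pm1)=p_j(\pm1)f^{(\nu+2)}(\pm1),\quad 0\le\nu\le r-2,
\end{equation}
and the signed measure $de_j:=Q_j\,dx-p_j\,d\mu$ satisfies
\begin{gather}
 \Bigl|\int G\,de_j\Bigr|\le c\,h_jw_j,\quad G\in\G_j,\label{Qweak}\\
 \int de_j=0\andd\Bigl|\int x\,de_j\Bigr|\le
 c\,\phi(h_j)\bigl(D_j^{-\beta}(-1)+D_j^{-\beta}(1)\bigr).\label{Qmom}
\end{gather}
\end{lemma}

\begin{proof}
We fix $j$ and omit it from $p_j$, $u_j$, $h_j$, $w_j$, $D_j$, $J_j$ and
$[\,\cdot\,]_j$. For every $\lambda\in\Pi_1$, Lemma~\ref{partition}(c) gives
\begin{equation}\label{gram}
 \int p^2(1-p)\,u\lambda^2\,dx\ge c\int_J|u|\lambda^2\,dx
 \ge c\,h\,[u]\,[\lambda]^2 .
\end{equation}
To see the last inequality, pass to the variable $\xi$ and normalize
$[u]=[\lambda]=1$. Then $u$, $\lambda$ and $J$ range over compact sets that
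depend only on $r$, and the integral is a positive continuous function of
them.

If $u\not\equiv0$, the quadratic form in \eqref{gram} is positive definite on
$\Pi_1$. Hence there is a unique $\lambda\in\Pi_1$ with
\begin{equation}\label{match}
 \int G\,p^2(1-p)\,u\lambda\,dx=\int Gp\,(d\mu-u\,dx)
 \quad\mbox{for all }G\in\Pi_1 .
\end{equation}
Take $G=\lambda$. Since $|\lambda|+h|\lambda'|\le2[\lambda]D$, it follows from
\eqref{gram} and \eqref{weak} that
\begin{equation}\label{lambda}
 [u]\,[\lambda]\le c\,w .
\end{equation}
As $pD\le c$, there is a constant $C_2$ such that
$\|p(1-p)\lambda\|\le C_2w/[u]$. We distinguish two cases.

\smallskip
{\bf Case (i): $[u]\ge C_2w$.} The polynomial
\[
 Q_j:=pu\,\bigl(1+p(1-p)\lambda\bigr)
\]
is nonnegative, and $de_j=p^2(1-p)u\lambda\,dx-p\,(d\mu-u\,dx)$. By
\eqref{match}, both integrals in \eqref{Qmom} vanish. For $G\in\G_j$,
\eqref{lambda} gives
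\[
 |Gp^2(1-p)u\lambda|\le c\,wD^{\beta+2r+1-m}=c\,wD^{-2},
\]
which together with \eqref{weak} proves \eqref{Qweak}. By
Lemma~\ref{partition}(b), $Q_j^{(\nu)}(\pm1)=p(\pm1)u^{(\nu)}(\pm1)$ for
$\nu\le r-2$, and $p$ vanishes at any endpoint other than $x_j$. So
\eqref{Qdata} follows from \eqref{udata}.

\smallskip
{\bf Case (ii): $[u]<C_2w$.} Define
\[
 M:=\int p\,d\mu>0,\qquad z:=\frac1M\int xp\,d\mu,\qquad Q_j:=MK_z .
\]
The function $D^\beta$ is convex, and $D^\beta/(\beta+1)\in\G_j$. By Jensen's
inequality and \eqref{weak},
\begin{equation}\label{jensen}
 MD^\beta(z)\le\int D^\beta p\,d\mu\le\int D^\beta pu\,dx+c\,hw\le c\,hw .
\end{equation}
With \eqref{bumpest} this yields $\int D^\beta\,d|e_j|\le c\,hw$, and
\eqref{Qweak} follows.

Clearly, $\int de_j=0$ and $\int x\,de_j=M(z^*-z)$. If $z^*\ne z$, then $z$ and
$z^*$ lie within $cn^{-2}\le ch$ of an endpoint $b$. Then $D(b)\le cD(z)$, and
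\eqref{jensen} gives
\[
 M|z^*-z|\le c\,h^2wD^{-\beta}(z)\le c\,\phi(h)D^{-\beta}(b).
\]
This proves \eqref{Qmom}.

Finally, the left-hand side of \eqref{Qdata} is $0$ by Lemma~\ref{bump}. So is
the right-hand side, unless $x_j$ is an endpoint that is not flat. By
\eqref{ularge}, such a $j$ belongs to Case (i) when $n$ is large.
\end{proof}

\section{Proof of Theorem~\ref{hermite}}

It suffices to find, for all large $n$, a polynomial $P\in\Pi_{C_3n}\cap\con$
that satisfies \eqref{data} and $|f-P|\le c\,\phi(\rho_n)$. Indeed, for a
prescribed large degree $N$ we may take $n:=\lfloor N/C_3\rfloor$, and then
$\phi(\rho_n)\le c\,\phi(\rho_N)$.

\subsection{Summing the pieces}

Let $Q:=\sum_jQ_j\ge0$ and
\[
 \widetilde P(x):=f(-1)+f'(-1)(x+1)+\int(x-y)_+Q(y)\,dy .
\]
The same formula with $d\mu$ in place of $Q\,dy$ represents $f$. Since
$\sum_jp_j\equiv1$,
\[
 \widetilde P(x)-f(x)=\sum_{j=0}^n\int(x-y)_+\,de_j(y).
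\]
Fix $x$. Let $G_j(y):=(x-y)_+$ if $x\le x_j$, and $G_j(y):=(y-x)_+$ if $x>x_j$.
Wherever $G_j(y)\ne0$, the point $x$ lies between $x_j$ and $y$, so that
\[
 |G_j(y)|+h_j|G_j'(y)|\le h_jD_j(y)\le h_jD_j^{1-\beta}(x)D_j^\beta(y).
\]
Hence $|\int G_j\,de_j|\le c\,\phi(h_j)D_j^{1-\beta}(x)$ by \eqref{Qweak}. The
function $(x-y)_+-G_j(y)$ is either $0$ or $x-y$, and its integral is bounded
by \eqref{Qmom}. Applying \eqref{sum} at the points $x$, $-1$ and $1$, we get
\begin{equation}\label{almost}
 |f(x)-\widetilde P(x)|\le c\,\phi(\rho_n(x))+c\,\phi(n^{-2})
 \le c\,\phi(\rho_n(x)).
\end{equation}

By definition, $\widetilde P$ and $\widetilde P'$ agree with $f$ and $f'$ at
$-1$. Also, $\widetilde P'(1)=f'(1)$, because $\int de_j=0$ for all $j$. By
\eqref{Qdata}, $\widetilde P^{(\nu)}(\pm1)=f^{(\nu)}(\pm1)$ for $2\le\nu\le r$.
Thus only the value at $1$ remains to be corrected, and \eqref{almost} shows
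that
\[
 \varepsilon:=f(1)-\widetilde P(1)\quad\mbox{satisfies}\quad
 |\varepsilon|\le c\,\phi(n^{-2}).
\]

\subsection{Correcting the value at $1$}

Let $\sigma(y):=(1-y^2)^{r+1}$. By \eqref{almost}, $\widetilde P\to f$
uniformly as $n\to\infty$. So, for $i=0,1,2$,
\[
 \int y^i\sigma Q\,dy=\int(y^i\sigma)''\widetilde P\,dy\ \to\
 \int(y^i\sigma)''f\,dy=\int y^i\sigma\,d\mu .
\]
The measure $\sigma\,d\mu$ is nonzero and has no atoms, so its mass and its
variance are positive. Hence, for large $n$, we may define
\[
 a:=\frac{\int y\sigma Q\,dy}{\int\sigma Q\,dy}\andd
 V:=\int(a-y)^2\sigma Q\,dy,
\]
and $V$ has a positive limit as $n\to\infty$. Put
\[
 R(x):=\frac1V\int_{-1}^x(x-y)(a-y)\sigma(y)Q(y)\,dy\andd
 P:=\widetilde P+\varepsilon R\in\Pi_{cn}.
\]
We have $R(-1)=R'(-1)=0$, and the choice of $a$ and $V$ gives $R'(1)=0$ and
$R(1)=1$. The factor $\sigma$ ensures that $R^{(\nu)}(\pm1)=0$ for
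$2\le\nu\le r$. Therefore $P$ satisfies \eqref{data}.

Since $R'$ increases on $[-1,a]$ and decreases on $[a,1]$, it is nonnegative.
Thus $0\le R\le1$, and $|f-P|\le c\,\phi(\rho_n)$ by \eqref{almost}. Finally,
\[
 P''(x)=Q(x)\bigl(1+\varepsilon V^{-1}(a-x)\sigma(x)\bigr)\ge0,
 \quad x\in[-1,1],
\]
as soon as $2|\varepsilon|\le V$, which holds for all large $n$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Let $P_n$ be the polynomial from Theorem~\ref{hermite}. If $|x|\le1-n^{-2}$,
then $\rho_n(x)\le2\varphi(x)/n$, and \eqref{main1} holds. For the remaining
$x$ we have $\varphi^2(x)\le\sqrt2\,\varphi(x)/n$, so \eqref{main1} follows
from \eqref{main2}. By symmetry and \eqref{data}, it is enough to prove
\eqref{main2} and \eqref{main3} for $x=1-t$ with $0<t\le n^{-2}$. Since
$t\le\varphi^2(x)$, both follow from
\begin{equation}\label{goal}
 |f(x)-P_n(x)|\le c\,t^r\,\Omega(t).
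\end{equation}

By Theorem~\ref{hermite}, \eqref{geom} and \eqref{local},
\begin{equation}\label{growth}
 |P_n-L_0|\le c\,\phi(n^{-2})D_0^{r+2}\quad\mbox{on }[-1,1].
\end{equation}
Hence $W:=(P_n-L_0)p_0\in\Pi_{cn}$ satisfies $\|W\|\le c\,\phi(n^{-2})$. By
\eqref{data}, it has a zero of order at least $r+1$ at $1$. With
$\xi=n^2t\le1$, Taylor's formula and Markov's inequality give
\[
 |W(x)|\le t^{r+1}\|W^{(r+1)}\|\le c\,\xi^{r+1}\phi(n^{-2}).
\]
If $p_0(x)\ge1/2$, we conclude that
\begin{equation}\label{last}
 |P_n(x)-L_0(x)|\le c\,\xi^{r+1}\phi(n^{-2})
 =c\,t^r\,\xi\,\w_2(f^{(r)},n^{-2}).
\end{equation}
If $p_0(x)<1/2$, then $\xi\ge c$, because $p_0(1)=1$ and $|p_0'|\le cn^2$. In
this case \eqref{last} follows directly from \eqref{growth}.

By (A),
\[
 \xi\,\w_2(f^{(r)},n^{-2})\le4\,\w_2(f^{(r)},\sqrt t/n)\andd
 \xi\,\w_2(f^{(r)},n^{-2})\le4\,\w_1(f^{(r)},t).
\]
So the right-hand side of \eqref{last} is at most $c\,t^r\Omega(t)$. Together
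with \eqref{localend}, this proves \eqref{goal}. \qed

\end{document}
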